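\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}
\usepackage[bottom=1.5in, top=1.25in]{geometry}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\newtheorem{obs}[thm]{Observation}

\title{Superlinear saturation of edge-ordered graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The saturation function of an edge-ordered graph $G$ is the least number of edges in a maximal $G$-free edge-ordered graph on $n$ vertices. Bo\v skovi\'c and Keszegh discovered that it can be superlinear: using bipartite coverings, they proved a lower bound $\Omega(n\sqrt{\log n})$ for an infinite family of graphs.

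We give a short, self-contained proof of their theorem, based on one random ordering of the vertices. Under the same assumption on $G$, it yields the stronger bound $\Omega(n\log n/\log\log n)$, which is best possible.

We also simplify their upper bound construction and show that the saturation function of their diamond graph $D_0$ is $(1+o(1))\,n\log n/\log\log n$. Its order of magnitude had been left open.
\end{abstract}

\section{Introduction}

In an \emph{edge-ordered graph}, the edges of a finite simple graph are ranked by distinct labels $l(e)$. A \emph{copy} of $G$ in $H$ is a subgraph of $H$ that is the image of $G$ under an isomorphism preserving this ranking, and $H$ is \emph{$G$-free} if it has no such subgraph. A new edge can enter the ranking at different places, which led Bo\v skovi\'c and Keszegh~\cite{BK} to three notions of saturation.

\begin{defi}
Let $G$ be an edge-ordered graph. An edge-ordered graph $H$ is a \emph{host graph} for $ssat_m$ if, for any two non-adjacent vertices $x,y$, adding $xy$ with a label below all the others creates a copy of $G$ that uses $xy$. The least number of edges of an $n$-vertex host graph is $ssat_m(n,G)$, and that of a $G$-free $n$-vertex host graph is $sat_m(n,G)$.

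Requiring such a copy for every position of $xy$ in the edge-order defines $ssat_e$ and $sat_e$. Requiring it for at least one position defines $ssat_s$ and $sat_s$.
\end{defi}

The functions $sat$ and $ssat$ are called \emph{saturation} and \emph{semisaturation functions}. In each variant $ssat\le sat$. We also have $sat_s\le sat_m\le sat_e$, and likewise for $ssat$. Throughout, $n$ is sufficiently large, logarithms are binary, and $d(x)$ is the degree of a vertex $x$. All our lower bounds concern the following relation.

\begin{defi}
Two vertices $x,y$ of an edge-ordered graph \emph{disagree} if they have common neighbors $v,w$ such that $l(xv)<l(xw)$ and $l(yv)>l(yw)$.
\end{defi}

\subsection{History}

Graph saturation goes back to Erd\H os, Hajnal, and Moon~\cite{EHM}. K\'aszonyi and Tuza~\cite{KT} proved that the saturation function of an unordered graph is either bounded or linear. This dichotomy was extended to $0$-$1$ matrices by Fulek and Keszegh~\cite{FK}, and to vertex-ordered graphs by Bo\v skovi\'c and Keszegh~\cite{BKvertex}.

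The main theorem of~\cite{BK} shows that it fails for edge-ordered graphs: if the endpoints of the minimal edge of $G$ disagree, then $ssat_m(n,G)=\Omega(n\sqrt{\log n})$. The proof covers the non-edges of a host graph by bipartite graphs, one for each pair $v,w$. From a theorem of Katona and Szemer\'edi~\cite{KS}, it derives a lemma on bipartite coverings of almost complete graphs. This lemma is then applied $n/2$ times, each time to find and remove a vertex of large degree.

For an edge-ordered diamond $D_0$, the same paper gives the upper bound $O(n\log n/\log\log n)$ by a recursively labeled matrix. A recent paper of the same authors~\cite{BKoriented} carries the covering method over to oriented graphs and lists the order of magnitude in the edge-ordered case as undetermined. We know of no other proof of superlinearity for edge-ordered graphs.

The technique we use is classical. Disjoint events for a random permutation underlie Lubell's proof of Sperner's theorem~\cite{Lubell} and the usual proof of the set-pair inequality, which Bollob\'as~\cite{Bollobas} introduced for a saturation problem. Asking a vertex to precede all its neighbors is the idea of the probabilistic proof of the Caro--Wei bound, see~\cite{AS}. Tuples that are consistent with a linear order also appear in the work of Duffus, Kay, and R\"odl~\cite{DKR} on Property~O. There, every order must be consistent with at least one tuple, while here it will be consistent with at most one.

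\subsection{Our results}

Our main contribution is the proof in Section~\ref{sec:main}. We show directly that, under the assumption of~\cite{BK}, the degrees of any host graph satisfy
\[\sum_{x}\frac{1}{(d(x)+1)!}\le 1.\]
Hence at most $k!$ vertices have degree less than $k$, and so the host graph has $\Omega(n\log n/\log\log n)$ edges. The argument needs no covering theorem and no iteration, and it quotes no earlier result.

The reason for the better bound is easy to describe. The standard proof of the covering inequality, going back to Hansel~\cite{Hansel} (see also Alon~\cite{Alon}), picks one side of each bipartite graph independently. For the covering used in~\cite{BK}, this amounts to ordering each pair $v,w$ by its own coin toss. The coins reproduce a given order of $d$ vertices with probability $2^{-\binom d2}$, whereas a random linear order does so with the much larger probability $1/d!$.

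The later sections are not needed for the main theorem. In Section~\ref{sec:tight} we find the best leading constant, replace the recursive labeling of~\cite{BK} by an explicit one, and show that the order of magnitude is correct for all three diamonds to which the theorem applies. Section~\ref{sec:variants} treats $sat_s$ and $sat_e$.

\subsection{Table of results}

Table~\ref{table} collects the bounds. There and below, $\lambda=\log n/\log\log n$.

\begin{table}[ht]
\centering
\begin{tabular}{|p{5.8cm}|p{4.5cm}|p{2.6cm}|}
\hline
Graph & Bound & Reference\\
\hline
ends of the minimal edge disagree & $ssat_m=\Omega(n\lambda)$ \newline $ssat_m\ge(1-o(1))n\lambda$ & Theorem~\ref{thm:main} \newline Claim~\ref{claim:constant}\\
\hline
$D_0$ & $sat_m=(1+o(1))n\lambda$ \newline $sat_e=(1+o(1))n\lambda$ & Theorem~\ref{thm:D0} \newline Theorem~\ref{thm:D0e}\\
\hline
$D_0+F$, larger labels on $F$ & $sat_m=(1+o(1))n\lambda$ & Corollary~\ref{cor:family}\\
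\hline
$D'$, $D''$ & $sat_m=\Theta(n\lambda)$ & Claim~\ref{claim:others}\\
\hline
ends of every edge disagree & $ssat_s\ge(1-o(1))n\lambda$ & Corollary~\ref{cor:variants}\\
\hline
\end{tabular}
\caption{Summary of the bounds. The diamonds are defined in Section~\ref{sec:diamonds}.}
\label{table}
\end{table}

\section{Superlinear saturation functions}\label{sec:main}

\subsection{Random vertex orders}

We begin with the degree inequality, which does not involve the forbidden graph.

\begin{lem}\label{lem:main}
Let $H$ be an edge-ordered graph in which any two non-adjacent vertices disagree. Then
\[\sum_{x\in V(H)}\frac{1}{(d(x)+1)!}\le 1.\]
\end{lem}

\begin{proof}
The \emph{list} of a vertex $x$ consists of $x$ itself, followed by its neighbors $u$ in increasing order of $l(xu)$. Order $V(H)$ uniformly at random. The event that this order contains the list of $x$ as a subsequence has probability $1/(d(x)+1)!$, so it suffices to show that these events are pairwise disjoint.

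If $x$ and $y$ are adjacent, then the list of $x$ has $x$ before $y$, while the list of $y$ has $y$ before $x$. Otherwise they disagree, so for some $v,w$ the list of $x$ has $v$ before $w$, while the list of $y$ has $w$ before $v$. In either case, no order contains both lists.
\end{proof}

\subsection{The lower bound}

The next statement contains the main theorem of~\cite{BK}, since $\log n/\log\log n$ grows faster than $\sqrt{\log n}$.

\begin{thm}\label{thm:main}
Suppose that the minimal edge of an edge-ordered graph $G$ is $ab$, and that $a$ and $b$ have common neighbors $v,w$ with $l(av)<l(aw)$ and $l(bv)>l(bw)$. Then
\[sat_m(n,G)\ge ssat_m(n,G)=\Omega\left(n\frac{\log n}{\log\log n}\right).\]
\end{thm}

\begin{proof}
Let $H$ be an $n$-vertex host graph for $ssat_m$, and let $x,y$ be non-adjacent in $H$. When $xy$ is added with the minimal label, it is the smallest edge of a copy of $G$, so it corresponds to $ab$. Thus $x$ and $y$ disagree in $H$, and Lemma~\ref{lem:main} applies.

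Put $k=\lfloor\log n/\log\log n\rfloor$. A vertex of degree less than $k$ contributes at least $1/k!$ to the sum in the lemma, so the number of such vertices is at most
\[k!\le \tfrac12 k^k\le\tfrac12(\log n)^k\le \tfrac n2.\]
Hence at least $n/2$ vertices have degree at least $k$, and $H$ has at least $nk/4$ edges.
\end{proof}

\section{Tightness of the bound}\label{sec:tight}

\subsection{The leading constant}

Summing degrees may count an edge twice. To avoid this loss, we count only edges that join a vertex of small degree to a vertex of large degree.

\begin{claim}\label{claim:constant}
If any two non-adjacent vertices of an $n$-vertex edge-ordered graph $H$ disagree, then $H$ has at least $(1-o(1))n\lambda$ edges. In particular, $ssat_m(n,G)\ge(1-o(1))n\lambda$ for every $G$ as in Theorem~\ref{thm:main}.
\end{claim}

\begin{proof}
We may assume that $H$ has at most $n\log n$ edges. Let $\Delta=(\log n)^2$ and let $B$ be the set of vertices of degree greater than $\Delta$, so $|B|\le 2n/\log n$. For $x\notin B$, shorten the list of $x$ by keeping only the entries in $B$.

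Suppose that an order of $V(H)$ contains the short lists of two vertices $x,y\notin B$. Then $x$ and $y$ are adjacent, or they disagree on a pair $v,w$ that is not contained in $B$. So $y$ is a neighbor of $x$, or the two have a common neighbor outside $B$. For a fixed $x$, this leaves at most $\Delta+\Delta^2$ choices of $y$. Therefore each order contains the short lists of at most $3\Delta^2$ vertices.

Let $k=\lfloor\lambda\rfloor$. A random order contains a given list of length at most $k$ with probability at least $1/k!$. Taking expectations, we see that at most $3\Delta^2k!$ vertices outside $B$ have at most $k$ neighbors in $B$. This number is $o(n)$, because
\[k!\le\lambda^k\le\frac{n}{(\log\log n)^k}\le\frac n{2^k}\qquad\text{and}\qquad\Delta^2=o(2^k).\]
Each of the remaining $(1-o(1))n$ vertices outside $B$ sends more than $k$ edges to $B$, and all these edges are distinct.
\end{proof}

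\subsection{Diamond graphs}\label{sec:diamonds}

The smallest graphs covered by Theorem~\ref{thm:main} are diamonds on the vertices $a,b,v,w$. By symmetry, we may take $av$ to be the second smallest edge. This leaves three edge-orders:
\begin{align*}
D_0&:\quad ab<av<aw<bw<bv,\\
D'&:\quad ab<av<bw<aw<bv,\\
D''&:\quad ab<av<bw<bv<aw.
\end{align*}
The last two are, in some order, the graphs $D_1$ and $D_2$ of~\cite{BK}. As in that paper, our host graphs arise from unbalanced complete bipartite graphs by the usual greedy completion. What changes is the labeling.

\begin{obs}\label{obs:greedy}
Let $X$ be an independent set in a $G$-free edge-ordered graph on $n$ vertices. If adding any edge inside $X$ with the minimal label creates a copy of $G$, then $sat_m(n,G)\le n(n-|X|)$. If this holds for every label, then $sat_e(n,G)\le n(n-|X|)$.
\end{obs}

\begin{proof}
Add edges one at a time, with minimal labels in the first case and arbitrary labels in the second, as long as the graph can be kept $G$-free. The result is a $G$-free host graph in which every edge has an endpoint outside $X$.
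\end{proof}

\begin{thm}\label{thm:D0}
Both $ssat_m(n,D_0)$ and $sat_m(n,D_0)$ are $(1+o(1))n\lambda$.
\end{thm}

\begin{proof}
The lower bound is Claim~\ref{claim:constant}. Let $q=\lceil\log n/(\log\log n)^2\rceil$ and $t=\lceil\log n/\log q\rceil$, so that $q^t\ge n$ and $t+q=(1+o(1))\lambda$. Take a set $X$ of $n-t-q$ words from $\{1,\dots,q\}^t$. Join every $x\in X$ to new vertices $v_1,\dots,v_t,w_1,\dots,w_q$, and set
\[l(xv_i)=2x_i,\qquad l(xw_j)=2j+1.\]
Break ties by the lexicographic order of the endpoints in $X$, and any remaining ties arbitrarily. The resulting graph $H_n$ is bipartite, hence $D_0$-free.

Let $x,y\in X$, with $x$ lexicographically smaller. Choose $i$ with $x_i<y_i$, and put $j=x_i$. Then
\[xv_i<xw_j<yw_j<yv_i,\]
so adding $xy$ with the minimal label creates $D_0$. Now apply Observation~\ref{obs:greedy}.
\end{proof}

The disjoint union argument of~\cite{BK} turns this example into an infinite family.

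\begin{cor}\label{cor:family}
Let $D_0+F$ be the disjoint union of $D_0$ and an edge-ordered graph $F$ whose labels exceed those of $D_0$. Both $ssat_m(n,D_0+F)$ and $sat_m(n,D_0+F)$ are $(1+o(1))n\lambda$.
\end{cor}

\begin{proof}
Take the disjoint union of $H_{n-|V(F)|}$ and $F$, with the largest labels on $F$. In a copy of $D_0+F$, the diamond would lie in $F$, as it is connected and not bipartite. The edge-order would then force all $|E(F)|+5$ edges of the copy into $F$, which is impossible. Adding a minimal edge inside $X$ does create $D_0+F$, so Observation~\ref{obs:greedy} and Claim~\ref{claim:constant} finish the proof.
\end{proof}

Similar labelings work for the other two diamonds.

\begin{claim}\label{claim:others}
For $D\in\{D',D''\}$, both $ssat_m(n,D)$ and $sat_m(n,D)$ are $\Theta(n\lambda)$.
\end{claim}

\begin{proof}
By Theorem~\ref{thm:main}, only the upper bounds are needed. For $D'$, break the ties in $H_n$ in the opposite way. The four edges found in the proof of Theorem~\ref{thm:D0} now satisfy $xv_i<yw_j<xw_j<yv_i$, so they form $D'$ with a minimal edge $xy$.

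For $D''$, let $t$ be the least integer with $t!\ge n$. By Stirling's formula, $t=(1+o(1))\lambda$. Let $X$ consist of $n-2t$ permutations of $\{1,\dots,t\}$. Join them to new vertices $v_1,\dots,v_t,w_1,\dots,w_t$, with $l(xv_i)=2x_i$ and $l(xw_i)=2x_i+1$, breaking ties arbitrarily. For distinct $x,y\in X$, let $s$ be the least value that occupies different positions in them, say $x_i=y_j=s$. Then $y_i,x_j>s$, and by symmetry we may assume $y_i\le x_j$. It follows that $xv_i<yw_j<yv_i<xw_j$, so these edges form $D''$ with a minimal edge $xy$.

Both graphs are bipartite, so Observation~\ref{obs:greedy} applies.
\end{proof}

\section{\texorpdfstring{$sat_s$ and $sat_e$}{sat-s and sat-e} functions}\label{sec:variants}

The label of the new edge served only to guarantee that its endpoints disagree. The lower bound therefore carries over to the other variants, again under the same assumptions as in~\cite{BK}.

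\begin{cor}\label{cor:variants}
Let $G$ be an edge-ordered graph with at least one edge. If the endpoints of every edge of $G$ disagree, then $ssat_s(n,G)\ge(1-o(1))n\lambda$. If the endpoints of its minimal edge or of its maximal edge disagree, then $ssat_e(n,G)\ge(1-o(1))n\lambda$.
\end{cor}

\begin{proof}
Let $x,y$ be non-adjacent in a host graph. In the first case, add $xy$ with a label that creates a copy of $G$. In the second, add it with the minimal or the maximal label, as appropriate. Each time $xy$ corresponds to an edge of $G$ whose endpoints disagree. So $x$ and $y$ disagree in the host graph, and Claim~\ref{claim:constant} applies.
\end{proof}

To allow every label in the upper bound, we attach the two-vertex gadget of~\cite{BK} to our construction.

\begin{thm}\label{thm:D0e}
Both $ssat_e(n,D_0)$ and $sat_e(n,D_0)$ are $(1+o(1))n\lambda$.
\end{thm}

\begin{proof}
The lower bound is Corollary~\ref{cor:variants}. Add to $H_{n-2}$ two adjacent vertices $u_1,u_2$, both joined to all of $X$. In the edge-order, the edges from $u_1$ to $X$ come first, then $u_1u_2$, then the edges from $u_2$ to $X$, and finally those of $H_{n-2}$. Only $u_1u_2$ lies in two triangles, and every triangle through it has a smaller edge. Thus no edge can correspond to $ab$, and the graph is $D_0$-free.

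Add an edge $xy$ inside $X$. If it precedes all edges of $H_{n-2}$, it creates $D_0$ as before. Otherwise it follows all edges at $u_1$ and $u_2$. Naming its endpoints so that $u_1x<u_1y$, we get
\[u_1x<u_1y<u_1u_2<xu_2<xy,\]
a copy of $D_0$ with $(a,b,v,w)=(u_1,x,y,u_2)$. Observation~\ref{obs:greedy} gives the upper bound.
\end{proof}

\section{Open questions}

Bo\v skovi\'c and Keszegh~\cite{BK} proved that $ssat_e(n,G)=O(n\log n)$ for every $G$, and asked whether this order is ever attained. By Theorem~\ref{thm:D0e}, the assumption of Theorem~\ref{thm:main} alone cannot force it. We do not know whether a larger pattern can force more edges, in order of magnitude, than a diamond does.

\begin{prob}
Does $ssat_m(n,G)=O(n\log n/\log\log n)$ hold for every edge-ordered graph $G$?
\end{prob}

For $D_0$ and $D'$, our constructions match the constant in Claim~\ref{claim:constant}. For $D''$, the two bounds differ by a factor of $2+o(1)$.

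\begin{prob}
Determine $sat_m(n,D'')$ asymptotically.
\end{prob}

\begin{thebibliography}{99}

\bibitem{Alon} N.~Alon. On bipartite coverings of graphs and multigraphs. arXiv:2307.16784, 2023.

\bibitem{AS} N.~Alon and J.~H. Spencer. \emph{The Probabilistic Method}. Fourth edition, Wiley, 2016.

\bibitem{Bollobas} B.~Bollob\'as. On generalized graphs. \emph{Acta Math. Acad. Sci. Hungar.}, 16:447--452, 1965.

\bibitem{BKvertex} V.~Bo\v skovi\'c and B.~Keszegh. Saturation of ordered graphs. \emph{SIAM J. Discrete Math.}, 37(2):1118--1141, 2023.

\bibitem{BK} V.~Bo\v skovi\'c and B.~Keszegh. Saturation of edge-ordered graphs. arXiv:2408.00457, 2024.

\bibitem{BKoriented} V.~Bo\v skovi\'c and B.~Keszegh. Saturation and semisaturation of oriented graphs. arXiv:2610.18600, 2026.

\bibitem{DKR} D.~Duffus, B.~Kay, and V.~R\"odl. The minimum number of edges in uniform hypergraphs with Property~O. \emph{Combin. Probab. Comput.}, 27, 2018.

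\bibitem{EHM} P.~Erd\H os, A.~Hajnal, and J.~W. Moon. A problem in graph theory. \emph{Amer. Math. Monthly}, 71(10):1107--1110, 1964.

\bibitem{FK} R.~Fulek and B.~Keszegh. Saturation problems about forbidden 0-1 submatrices. \emph{SIAM J. Discrete Math.}, 35(3):1964--1977, 2021.

\bibitem{Hansel} G.~Hansel. Nombre minimal de contacts de fermeture n\'ecessaires pour r\'ealiser une fonction bool\'eenne sym\'etrique de $n$ variables. \emph{C. R. Acad. Sci. Paris}, 258:6037--6040, 1964.

\bibitem{KT} L.~K\'aszonyi and Zs.~Tuza. Saturated graphs with minimal number of edges. \emph{J. Graph Theory}, 10(2):203--210, 1986.

\bibitem{KS} G.~Katona and E.~Szemer\'edi. On a problem of graph theory. \emph{Studia Sci. Math. Hungar.}, 2:23--28, 1967.

\bibitem{Lubell} D.~Lubell. A short proof of Sperner's lemma. \emph{J. Combin. Theory}, 1:299, 1966.

\end{thebibliography}

\end{document}
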